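# Real Linear Subspaces of Complete Intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a general complete intersection of a given type contains a finite number $N$ of $r$-planes. We show that, for fixed $r$ and bounded degrees, some real complete intersection of that type contains at least $cN$ real $r$-planes, where $c>0$ is independent of the number of equations. This determines the order of growth of the maximal number of real $r$-planes. If $q$ of the equations are quadrics, the proportion can be raised to $1-O(q^{-1/2})$. The same bounds hold over $p$-adic fields.

## 1. Introduction

Let $r\ge1$, $d_1,\dots,d_s\ge2$ and $n$ satisfy
$$
\sum_{i=1}^s\binom{d_i+r}{r}=(r+1)(n-r). \tag{1.1}
$$
A general complete intersection $X\subset\mathbb P^n$ of type $(d_1,\dots,d_s)$ then has a finite reduced scheme of $r$-planes. Its length is
$$
N=\int_G\prod_{i=1}^s c_{top}(\operatorname{Sym}^{d_i}U^*), \tag{1.2}
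$$
where $G$ is the Grassmannian of $r$-planes and $U$ is its tautological subbundle [DM]. For a field $K$ of characteristic zero, let $N_K$ be the largest number of $K$-rational $r$-planes on a smooth $X$ of this type, defined over $K$, whose scheme of $r$-planes is finite and reduced.

Fulton [F] asked how many solutions of an enumerative problem can be real. Here the question is to compare $N_{\mathbb R}$ with $N$. For lines on cubic surfaces, both are $27$. For Schubert problems on Grassmannians, all solutions can be real, by Sottile [S] for special conditions and by Vakil [V] in general.

The general published lower bounds for $N_{\mathbb R}$ that we know come from signed counts. These were found by Okonek–Teleman [OT] and Finashin–Kharlamov [FK1] for lines, and extended to larger subspaces in [FK2] and [BW]. They have the merit of holding for every general real $X$. However, a signed count may vanish, and in the families studied in [FK1] and [FK2] its logarithm is only about half of $\log N$.

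We determine $N_{\mathbb R}$ up to a constant factor when $r$ and the degrees are bounded. If all $d_i\le D$, we prove that
$$
c(r,D)\,N\le N_{\mathbb R}\le N,\qquad c(r,D)>0. \tag{1.3}
$$
If, in addition, $q\ge1$ of the degrees are equal to $2$, then
$$
N_{\mathbb R}\ge\left(1-\frac{C(r)\,D^{3r+3}}{\sqrt q}\right)N. \tag{1.4}
$$
Thus $N_{\mathbb R}/N\to1$ as the number of quadrics grows, however many equations of higher degree are present. We do not prove that $N_{\mathbb R}=N$ in general. Our bounds are also not useful for a single hypersurface of large degree.

We degenerate the equations at different speeds along one torus. The limiting $r$-planes are then distributed among products of Richardson varieties, indexed by walks in a Weyl chamber. Such degenerations are familiar from Schubert calculus ([S], [HSS], [EG]). Away from the walls of the chamber, each factor is a product of projective spaces. On any one such product, all solutions can be made real by using products of linear forms (compare [M]). The difficulty is that a single equation must serve for all of these products at once, although they share many coordinates. Once such an equation is constructed, it remains to show that few walks come near a wall.

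Section 2 reduces the problem to the individual steps of a walk (Theorem 2.6). Section 3 treats the steps away from the walls (Theorem 3.2) and all steps given by a quadric (Proposition 3.4). In Section 4 we count the walks and obtain (1.3) and (1.4) (Theorems 4.6 and 4.7).

**Conventions.**

(1) The field $K$ is $\mathbb R$ or a finite extension of $\mathbb Q_p$. "Small" refers to its absolute value.

(2) We put
$$
k=r+1,\qquad \nu=\binom k2,\qquad M=k(n-r),\qquad \delta(d)=\binom{d+r}{r}.
$$
The coefficient of $x^a$ in $P$ is $[x^a]P$. The sum of the entries of an integer vector $a$ is $|a|$.

(3) A solution of $e$ equations on a smooth variety of dimension $e$ is *simple* if the Jacobian is invertible there. Simple $K$-solutions persist under small changes of the equations, by the implicit function theorem.

(4) Suppose that the equations range over a vector space generating a bundle of rank $e$. A general member has no zero on a given subvariety of dimension less than $e$, and every $K$-neighborhood is Zariski dense. Hence a small change moves all simple $K$-solutions off that subvariety without losing any. This can be done for finitely many systems at once.

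## 2. A gluing formula for linear subspaces

An *index* is a sequence of integers $a=(a_0<\dots<a_r)$ in $[0,n]$. Put
$$
o=(0,1,\dots,r),\qquad a^*=(n-a_r,\dots,n-a_0),\qquad A_a=\det(x_i^{a_j})_{0\le i,j\le r}.
$$
If $x_0,\dots,x_r$ are the Chern roots of $U^*$, the Schubert classes are the Schur polynomials $\sigma_a=A_a/A_o$, and $\sigma_{a^*}$ is dual to $\sigma_a$. The top Chern class of $\operatorname{Sym}^dU^*$ is
$$
P_d(x)=\prod_{\alpha\in\mathbb Z_{\ge0}^k,\ |\alpha|=d}(\alpha\cdot x).
$$

A *$d$-step* is a pair of indices $(a,b)$ with $a_j\le b_j$ for all $j$ and $|b-a|=\delta(d)$. Its *weight* is
$$
m_d(a,b)=[x^b](A_aP_d)=\int_G\sigma_a\,\sigma_{b^*}\,c_{top}(\operatorname{Sym}^dU^*). \tag{2.1}
$$

Let $y_0,\dots,y_n$ be coordinates on $K^{n+1}$. A $k$-dimensional subspace $\Lambda$ determines two indices, which list the positions of the first and of the last nonzero coordinates of its nonzero vectors. For $a\le b$, let $Z(a,b)\subset G$ be the locus where the first of these indices is $\ge a$ and the second is $\le b$. This is a Richardson variety. It is irreducible, of dimension $|b-a|$ and of class $\sigma_a\sigma_{b^*}$. That class is zero unless $a\le b$. Since $\operatorname{Sym}^dU^*$ is globally generated, $m_d(a,b)$ is the number of zeros of a general form on $Z(a,b)$. In particular, it is nonnegative.

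A *chain* is a sequence
$$
o=a^0,\ a^1,\ \dots,\ a^s=o^*
$$
in which $(a^{i-1},a^i)$ is a $d_i$-step. Its weight is the product of the weights of its steps. Multiplying the factors of (1.2) in order gives
$$
N=\sum_{\text{chains}}\ \prod_{i=1}^s m_{d_i}(a^{i-1},a^i). \tag{2.2}
$$

We want a version of (2.2) for $K$-rational subspaces. For $a\le b$, let $R(a,b)$ be the variety of $k\times(n+1)$ matrices $Y$ with
$$
Y_{j,m}=0\ \text{ for } m\notin[a_j,b_j],\qquad Y_{j,a_j}=1,\qquad Y_{j,b_j}\ne0. \tag{2.3}
$$
It is open in an affine space of dimension $|b-a|$. We denote the rows of $Y$ by $Y_0,\dots,Y_r$.

**Lemma 2.4.** *Taking the row space is an injective birational morphism $R(a,b)\to Z(a,b)$. For $(a,b)=(o,o^*)$, it is an open embedding into $G$.*

*Proof.* The vectors in the row space that vanish before position $a_j$ are spanned by $Y_j,\dots,Y_r$. Those that vanish after position $b_j$ are spanned by $Y_0,\dots,Y_j$. So the row space determines the line spanned by $Y_j$, and hence $Y_j$ itself. An injective morphism of irreducible varieties of equal dimension is birational in characteristic zero. The last assertion follows from Zariski's main theorem. ∎

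For a form $f$ of degree $d$, write
$$
f\Big(\sum_j u_jY_j\Big)=\sum_{|\alpha|=d}f_\alpha(Y)\,u^\alpha. \tag{2.5}
$$
The polynomial $f_\alpha$ is homogeneous of degree $\alpha_j$ in $Y_j$. For a $d$-step $(a,b)$, let $\rho(f;a,b)$ be the number of simple $K$-solutions on $R(a,b)$ of the $\delta(d)$ equations $f_\alpha=0$.

**Theorem 2.6.** *For any forms $f_1,\dots,f_s$ over $K$ of degrees $d_1,\dots,d_s$,*
$$
N_K\ge\sum_{\text{chains}}\ \prod_{i=1}^s\rho(f_i;a^{i-1},a^i).
$$

*Proof.* For $\varepsilon\in K^\times$, put
$$
F_{i,\varepsilon}(y)=f_i(y_0,\varepsilon^{-i}y_1,\dots,\varepsilon^{-in}y_n).
$$
Fix a chain. Given matrices $Y^i\in R(a^{i-1},a^i)$, set
$$
z_{j,m}=Y^i_{j,m}\prod_{l<i}Y^l_{j,a^l_j}\qquad\text{for } a^{i-1}_j\le m\le a^i_j .
$$
These definitions agree at common endpoints. They identify $\prod_iR(a^{i-1},a^i)$ with an open subset of $R(o,o^*)$. Define integers $w_j(m)$ by $w_j(j)=0$ and
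$$
w_j(m)-w_j(m-1)=i\qquad\text{for } a^{i-1}_j<m\le a^i_j.
$$
Let $\Lambda_\varepsilon$ be the row space of $(\varepsilon^{w_j(m)}z_{j,m})$. By Lemma 2.4, for each $\varepsilon\ne0$ the entries of the $Y^i$ give coordinates on an open subset of $G$.

The function $m\mapsto w_j(m)-im$ attains its minimum exactly on $[a_j^{i-1},a_j^i]$. Apply the substitution defining $F_{i,\varepsilon}$ to the $j$-th row, and divide that row by its entry in position $a_j^{i-1}$. The result is
$$
Y^i_j+O(\varepsilon),
$$
and it is regular in $\varepsilon$ and in the coordinates. Thus the conditions $F_{i,\varepsilon}|_{\Lambda_\varepsilon}=0$ form a system that extends to $\varepsilon=0$. There it becomes
$$
(f_i)_\alpha(Y^i)=0,\qquad 1\le i\le s,\quad |\alpha|=d_i.
$$
This system has $\prod_i\rho(f_i;a^{i-1},a^i)$ simple $K$-solutions. They persist, and remain distinct, for small $\varepsilon$.

Solutions from different chains are also distinct for small $\varepsilon$. Indeed, the $i$-th rescaling of $\Lambda_\varepsilon$ tends to the row space of $Y^i$, which determines $a^{i-1}$ and $a^i$. Finally, fix a small $\varepsilon\neq0$ and perturb the $F_{i,\varepsilon}$ so that the complete intersection is smooth and its scheme of $r$-planes is finite and reduced. No simple solution is lost. ∎

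For one prescribed step, a single solution is always available.

**Lemma 2.7.** *If $m_d(a,b)>0$, there is a form $f$ over $K$ with $\rho(f;a,b)\ge1$.*

*Proof.* Let $S$ be the space of forms of degree $d$. The pairs $(Y,f)$ with all $f_\alpha(Y)=0$ form a vector bundle $I$ over $R(a,b)$, and $\dim I=\dim S$. A general form has $m_d(a,b)>0$ zeros on $Z(a,b)$, all in the image of $R(a,b)$. So $I\to S$ is dominant and generically étale. The $K$-points of $I$ are Zariski dense, and we take one where the map is étale. ∎

## 3. The steps in split form

Call an index $a$ *$g$-separated* if $a_{j+1}-a_j\ge g$ for all $j$. Put
$$
g(d)=(2d+1)\,\delta(d)+1.
$$
Suppose that $(a,b)$ is a $d$-step and that $a$ is $g(d)$-separated. Adding a nonnegative vector of sum $\delta(d)$ to a nontrivial permutation of $a$ cannot make it increasing. Hence only the term $x^a$ of $A_a$ contributes to (2.1), and
$$
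m_d(a,b)=[x^{b-a}]P_d. \tag{3.1}
$$

**Theorem 3.2.** *For every $d$ there is a form $f$ of degree $d$ over $K$ such that*
$$
\rho(f;a,b)\ge m_d(a,b)
$$
*for every $d$-step $(a,b)$ in which $a$ is $g(d)$-separated.*

*Remark.* Formula (3.1) fails near the walls. For $r=1$,
$$
P_3=18x_0^3x_1+45x_0^2x_1^2+18x_0x_1^3.
$$
A separated step with $b-a=(2,2)$ has weight $45$. The step from $(0,1)$ to $(2,3)$, which counts lines on a cubic surface, has weight $45-18=27$.

*Proof of Theorem 3.2.* Write $\delta=\delta(d)$ and $g=g(d)$. In this proof, a step always means a $d$-step $(a,b)$ with $a$ being $g$-separated. Its *intervals* are $I_j=[a_j,b_j]$. Let $V_j\subset K^{n+1}$ be the coordinate subspace supported on $I_j$. The intervals are disjoint, so the $f_\alpha$ range independently over all forms of multidegree $\alpha$ on $\prod_j\mathbb P(V_j)$. Convention (4) therefore applies to the systems below.

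*The products.* For every $g$-separated index $c$ and every $\beta\in\mathbb Z_{\ge0}^k$ with $|\beta|=d$, we take a product
$$
T_{c,\beta}=\prod_{j=0}^r\prod_{p=1}^{\beta_j}L_{c,\beta,j,p}.
$$
The linear form $L_{c,\beta,j,p}$ may involve only the variables $y_m$ with $m$ in its *window* $[c_j-p\delta,\ c_j+p\delta]$. For any step and any one of these products, the following hold.

(a) *Each window meets at most one interval.* A window has diameter at most $2d\delta$, while distinct intervals are at distance at least $g-\delta=2d\delta+1$.

(b) *For each interval, at most one window meets it without containing it.* Such a window places one of the half-integers $c_j\pm(p\delta+\frac12)$ inside the interval. These half-integers are at mutual distance at least $\delta$. The half-integers inside an interval are at mutual distance at most $\delta-1$.

(c) *The windows of $T_{a,\beta}$ centered at $a_j$ contain $I_j$.* This holds because $b_j\le a_j+\delta$.

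Number the products $T_1,\dots,T_H$ and choose their factors successively. Let $\mathcal E_h$ be the finite set of nonzero subspaces of the spaces $V_j$, over all steps, that are cut out by some of the factors of $T_1,\dots,T_{h-1}$. The spaces $V_j$ themselves are included. We choose the factors of $T_h$ with the following property.

(d) *Let $E\in\mathcal E_h$ lie in some $V_j$, and let the window of a factor $L$ contain $I_j$. Then $L|_E\ne0$. If $\dim E\ge2$, then $L|_E$ is not a multiple of the restriction of any other factor of $T_h$.*

Here $L|_E$ can be any linear form on $E$. So (d) consists of finitely many nonempty Zariski open conditions, and it can be satisfied over $K$.

*The induction.* A *system of level $h$* consists of a step $(a,b)$, subspaces $E_j\subset V_j$ belonging to $\mathcal E_h$, and a set $\mathcal A$ of exponents $\alpha$ with $|\alpha|=d$. With $e_j=\dim E_j-1$, we require that
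$$
\#\mathcal A=|e|,\qquad T_{a,\alpha}\in\{T_h,\dots,T_H\}\ \text{ for all }\alpha\in\mathcal A.
$$
For a form $f$, its equations are $f_\alpha=0$, $\alpha\in\mathcal A$, on $\prod_j\mathbb P(E_j)$. Put
$$
B(e,\mathcal A)=[x^e]\prod_{\alpha\in\mathcal A}(\alpha\cdot x).
$$
If $\mathbf 1_j$ denotes the $j$-th unit vector, then for any $\alpha\in\mathcal A$,
$$
B(e,\mathcal A)=\sum_{j:\,e_j>0}\alpha_j\,B(e-\mathbf 1_j,\ \mathcal A\setminus\{\alpha\}). \tag{3.3}
$$

We claim that for each $h$ there is one form for which every system of level $h$ has at least $B(e,\mathcal A)$ simple $K$-solutions. We use descending induction. At level $H+1$, the set $\mathcal A$ is empty and the product of projective spaces is a point, so any form works.

Let $f'$ work at level $h+1$, and consider
$$
f=f'+\varepsilon^{-1}T_h .
$$
Fix a system of level $h$. By (a), the restriction of $T_h$ to $\bigoplus_j E_j$ is either zero or of a single multidegree $\alpha$. By (c) and (d), the restriction of $T_{a,\beta}$ is nonzero and of multidegree $\beta$ whenever $T_{a,\beta}=T_h$.

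Suppose first that the restriction of $T_h$ is zero, or that $\alpha\notin\mathcal A$. Then $T_h$ is not one of the $T_{a,\beta}$ with $\beta\in\mathcal A$. The system is therefore also of level $h+1$. Its equations for $f$ and for $f'$ coincide, and there is nothing to prove.

Now suppose that the restriction is nonzero and that $\alpha\in\mathcal A$. By (b) and (d), the divisor of $T_h$ on $\prod_j\mathbb P(E_j)$ is reduced. It consists of $\alpha_j$ distinct $K$-rational hyperplanes in the $j$-th factor, for each $j$ with $e_j>0$. Passing to one of these hyperplanes and deleting $\alpha$ gives a system of level $h+1$. For $f'$, that system has at least
$$
B(e-\mathbf 1_j,\ \mathcal A\setminus\{\alpha\})
$$
simple $K$-solutions. By Convention (4), we may assume that none of them lies on another component of the divisor. We make this change of $f'$ for all systems at once, before choosing $\varepsilon$.

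These solutions are then distinct simple solutions of
$$
T_h=0,\qquad f'_\beta=0\quad(\beta\in\mathcal A\setminus\{\alpha\}).
$$
By (3.3), there are at least $B(e,\mathcal A)$ of them. The equations for $f$ are equivalent to
$$
T_h+\varepsilon f'_\alpha=0,\qquad f'_\beta=0\quad(\beta\in\mathcal A\setminus\{\alpha\}),
$$
so the solutions persist for small $\varepsilon$. There are finitely many systems, and one $\varepsilon\neq0$ works for all of them. This proves the claim.

At level $1$, take $E_j=V_j$ and let $\mathcal A$ consist of all exponents. By (3.1), we obtain at least $m_d(a,b)$ simple $K$-solutions on $\prod_j\mathbb P(V_j)$. A last use of Convention (4) places them in the open subset $R(a,b)$. ∎

For quadrics, no separation is needed. We use the following case of Vakil's theorem [V, §1], which holds over $\mathbb R$ and over fields with an implicit function theorem, such as $p$-adic fields.

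*There are three $K$-rational flags in $K^{n+1}$ such that any three Schubert varieties in $G$ taken with respect to them, with codimensions adding up to $\dim G$, meet transversally and only in $K$-points.*

The same flags work for all triples of Schubert varieties, and so do all nearby flags.

**Proposition 3.4.** *If $n+1\ge2k$, there is a quadratic form $Q$ over $K$ with $\rho(Q;a,b)\ge m_2(a,b)$ for every $2$-step $(a,b)$.*

*Proof.* After a small change and a choice of coordinates, two of Vakil's flags are the opposite coordinate flags defining the $Z(a,b)$. Let the third be defined by independent linear forms $l_1,\dots,l_{n+1}$. The Schubert variety
$$
\Omega=\{\Lambda:\ \operatorname{rank}(l_1,\dots,l_{2i-1})|_\Lambda\le i-1\ \text{ for } 1\le i\le k\}
$$
corresponds to the staircase partition $(k,k-1,\dots,1)$. Its class is
$$
\prod_ix_i\prod_{i<j}(x_i+x_j)=2^{-k}P_2 .
$$
So it meets each $Z(a,b)$ transversally in $2^{-k}m_2(a,b)$ points defined over $K$.

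Put $u_i^\pm=l_{2i-1}\pm\eta\, l_{2i}$. For a sign vector $\tau\in\{\pm\}^k$, define $\Omega_\tau$ by replacing each $l_{2i-1}$ with $u_i^{\tau_i}$. If $\eta\ne0$ is small, all $2^k$ varieties $\Omega_\tau$ have the same intersection property as $\Omega$.

Let $O_\tau\subset G$ be the open set on which the forms $v_i=u_i^{-\tau_i}$ restrict to a basis of $\Lambda^*$. On $O_\tau$, write
$$
u_i^{\tau_i}|_\Lambda=\sum_jC_{ij}\,v_j|_\Lambda .
$$
The $C_{ij}$ are part of a system of affine coordinates, and $\Omega_\tau$ is given there by
$$
C_{ij}=0\qquad(i\le j). \tag{3.5}
$$
A point of $\Omega_\tau\cap O_\tau$ lies in no other $\Omega_{\tau'}$, as one sees at the first position where the signs differ. Move the $l_i$ by a small general linear transformation. By Kleiman's transversality theorem, all points of $\Omega_\tau\cap Z(a,b)$ then lie in $O_\tau$ and in the open set where the map of Lemma 2.4 is an isomorphism.

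Now take $Q=\sum_i\varepsilon^iu_i^+u_i^-$. On $O_\tau$, the condition $Q|_\Lambda=0$ reads
$$
C_{ii}=0,\qquad C_{ij}+\varepsilon^{j-i}C_{ji}=0\quad(i<j).
$$
At $\varepsilon=0$ this is (3.5). So, for small $\varepsilon\ne0$, each $\tau$ contributes $2^{-k}m_2(a,b)$ simple $K$-solutions, and all of them are distinct. ∎

## 4. Counting and applications — complete intersections and their real $\mathbb P^r$'s

We now estimate the part of (2.2) coming from chains that approach a wall. Antisymmetry and Fourier estimates are standard tools for such walks; see [GZ] and [Bi]. We need bounds that are uniform in the degrees, so we give the proofs. The positive constants $c$ and $C$ below depend only on $r$ and may change from line to line.

For a nonempty subset $J\subset\{1,\dots,s\}$, put
$$
t=\sum_{i\in J}\delta(d_i),\qquad
\varphi_J=\prod_{i\in J}\frac{P_{d_i}}{d_i^{\delta(d_i)}},\qquad
\kappa_J(a)=[x^a](A_o\varphi_J).
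$$
The function $\kappa_J$ on $\mathbb Z^k$ is antisymmetric and is supported on $|a|=t+\nu$. It is nonnegative on indices. For an index $a$, we also put
$$
V(a)=\sigma_a(1,\dots,1)=\prod_{i<j}\frac{a_j-a_i}{j-i}.
$$

**Lemma 4.1.** *There is an $M_0=M_0(r)$ such that the following hold.*

(i) *For every index $a$,*
$$
\kappa_J(a)\le C\,V(a)\,t^{-\nu-r/2}.
$$

(ii) *If $J=\{1,\dots,s\}$ and $M\ge M_0$, then*
$$
\kappa_J(o^*)\ge c\,M^{-\nu-r/2}.
$$

(iii) *If $1\le g\le\sqrt t$, then*
$$
\sum_{a\ \text{not } g\text{-separated}}\kappa_J(a)V(a)\le C g^3t^{-3/2},
$$
*where the sum is over indices.*

*Proof.* Set $x_j=e^{\mathrm i\theta_j}$, with $\theta_0=0$ and $\theta=(\theta_1,\dots,\theta_r)\in[-\pi,\pi]^r$. Integrals are taken with respect to normalized Lebesgue measure. The polynomial $\varphi_J$ is a product of $t$ factors $\alpha\cdot x/d$, and
$$
\Big|\frac{\alpha\cdot x}{d}\Big|^2=1-\sum_{i<j}\frac{\alpha_i\alpha_j}{d^2}\,|x_i-x_j|^2 .
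$$
For $i\ne j$, the average of $\alpha_i\alpha_j/d^2$ over $|\alpha|=d$ is
$$
\frac{d-1}{dk(k+1)}\ge\frac1{2k(k+1)}.
$$
Using $1-z\le e^{-z}$, we obtain
$$
|\varphi_J|\le e^{-ct\|\theta\|^2}. \tag{4.2}
$$
The same argument gives this bound, up to a constant factor, if a bounded number of the linear factors are omitted.

By symmetry, the $t$ vectors $\alpha/d$ add up to $(t/k,\dots,t/k)$. Hence
$$
\psi=e^{-\mathrm i(t/k)\sum_j\theta_j}\,\varphi_J
$$
is the product of the $t$ functions $e^{-\mathrm i\alpha\cdot\theta/d}(\alpha\cdot x)/d$. Each of these is the characteristic function of a centered, uniformly bounded random vector. Its first derivatives are $O(\|\theta\|)$, and its derivatives of any fixed order are bounded.

Apply Leibniz's rule to $\partial^\beta\psi$, with $|\beta|\le\nu+r$. Consider the terms in which $p$ factors are differentiated once and $p'$ factors more than once. Then $p+2p'\le|\beta|$, and these terms contribute at most $Ct^{p+p'}\|\theta\|^pe^{-ct\|\theta\|^2}$. Powers of $\sqrt t\,\|\theta\|$ can be absorbed into the exponential, so
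$$
|\partial^\beta\psi|\le C\,t^{|\beta|/2}e^{-ct\|\theta\|^2}. \tag{4.3}
$$

(i) If $|a|=t+\nu$, antisymmetry gives
$$
\kappa_J(a)=\frac1{k!}\int A_o\,\overline{A_a}\,\varphi_J .
$$
Schur polynomials have nonnegative coefficients, so $|A_a|\le V(a)|A_o|$. Also $|A_o|\le C\|\theta\|^\nu$. Now use (4.2).

(ii) Here $t=M$ and $A_{o^*}=(x_0\cdots x_r)^{M/k}A_o$. Therefore
$$
\kappa_J(o^*)=\frac1{k!}\int|A_o|^2\,\psi .
$$
Substitute $\theta=u/\sqrt M$. On any fixed ball, as $M\to\infty$,
$$
M^\nu|A_o|^2=\prod_{i<j}(u_i-u_j)^2+o(1),\qquad \psi=e^{-q_J(u)}+o(1),
$$
uniformly in the degrees. Here $u_0=0$, and $q_J$ is a real quadratic form with $0\le q_J(u)\le C\|u\|^2$. The product of the two main terms is nonnegative, and its integral over the unit ball is bounded below by a positive constant. By (4.2), the part of the rescaled integral outside a large ball is uniformly small. This proves (ii).

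(iii) Fix $j$ and $1\le\gamma<g$, and consider the indices with $|a|=t+\nu$ and $a_{j+1}-a_j=\gamma$. Interchanging $a_j$ and $a_{j+1}$ changes the sign of $\kappa_J$. Hence
$$
2\kappa_J(a)=[x^a]\,\Phi,\qquad
\Phi=\big(1-(x_{j+1}/x_j)^\gamma\big)A_o\,\varphi_J .
$$
Write $\Phi=e^{\mathrm i(t/k)\sum_l\theta_l}\,\Psi$. Since $\gamma\le\sqrt t$, we have
$$
\big|\partial^\beta\big(1-(x_{j+1}/x_j)^\gamma\big)\big|\le C\gamma\,t^{(|\beta|-1)/2}(1+\sqrt t\,\|\theta\|).
$$
Since $A_o$ vanishes to order $\nu$ at the origin, we also have
$$
|\partial^\beta A_o|\le C\,t^{(|\beta|-\nu)/2}(1+\sqrt t\,\|\theta\|)^\nu .
$$
Together with (4.3), these give
$$
|\partial^\beta\Psi|\le C\gamma\,t^{(|\beta|-\nu-1)/2}e^{-ct\|\theta\|^2}
\qquad(|\beta|\le\nu+r).
$$

The operator $-\mathrm i\,\partial/\partial\theta_l-t/k$, applied to $\Phi$, multiplies the coefficient of $x^a$ by $a_l-t/k$. On $\Psi$ it acts as $-\mathrm i\,\partial/\partial\theta_l$. Put $\hat a=(a_l-t/k)_{1\le l\le r}$. Bounding Fourier coefficients by integrals gives
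$$
\kappa_J(a)\le C\gamma\,t^{-(\nu+r+1)/2}\big(1+\|\hat a\|/\sqrt t\,\big)^{-\nu-r}.
$$
On the other hand,
$$
V(a)\le C\gamma\,(1+\|\hat a\|)^{\nu-1}.
$$
The indices under consideration are determined by $r-1$ of the coordinates $a_1,\dots,a_r$. Summing over those coordinates, we get at most
$$
C\gamma^2\,t^{-(\nu+r+1)/2}\,t^{(\nu-1)/2}\,t^{(r-1)/2}=C\gamma^2t^{-3/2}.
$$
Summing over $j$ and $\gamma$ finishes the proof. ∎

Put $W=\prod_i d_i^{\delta(d_i)}$. Then $N=W\kappa_J(o^*)$ for $J=\{1,\dots,s\}$. As $V(o^*)=1$, Lemma 4.1 gives
$$
cWM^{-\nu-r/2}\le N\le CWM^{-\nu-r/2}\qquad(M\ge M_0). \tag{4.4}
$$

**Proposition 4.5.** *Let $M\ge M_0$, $g\ge1$ and $1\le T\le s/2$. The chains for which some $a^i$ with $T\le i\le s-T$ is not $g$-separated have total weight at most*
$$
Cg^3T^{-1/2}N .
$$

*Proof.* Fix $i$. Let $J=\{1,\dots,i\}$, let $J'$ be its complement, and put $t=\sum_{l\le i}\delta(d_l)$. By the duality of Schubert classes, the chains with $a^i=a$ have total weight
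$$
W\,\kappa_J(a)\,\kappa_{J'}(a^*).
$$
Suppose that $t\le M/2$. Since $V(a^*)=V(a)$, Lemma 4.1(i) and (4.4) give
$$
W\kappa_{J'}(a^*)\le C\,V(a)\,N.
$$
By Lemma 4.1(iii), the chains for which $a^i$ is not $g$-separated have weight at most $Cg^3t^{-3/2}N$. If $g>\sqrt t$, this bound is trivial.

If $t>M/2$, interchange $J$ with $J'$ and $a$ with $a^*$. In both cases the weight is at most
$$
Cg^3\min(i,s-i)^{-3/2}N .
$$
Now sum over $i$. ∎

**Theorem 4.6.** *For all $r$ and $D$ there is a constant $c(r,D)>0$ such that*
$$
N_K\ge c(r,D)\,N
$$
*whenever (1.1) holds and $2\le d_i\le D$ for all $i$. The constant is independent of $s$, $n$ and $K$.*

*Proof.* We may assume that $N>0$. Choose $T=T(r,D)$ so that the bound of Proposition 4.5, with $g=g(D)$, is at most $N/2$.

Only finitely many types have $s\le2T$ or $M<M_0$. For each of them, choose a chain of positive weight. Lemma 2.7 and Theorem 2.6 give $N_K\ge1$, which suffices for these types.

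For the other types, call a chain *good* if $a^T,\dots,a^{s-T}$ are all $g(D)$-separated. The good chains have total weight at least $N/2$. Divide each chain into its first $T$ steps, its middle part, and its last $T$ steps. The total weight of all possible initial parts is at most a constant $B=B(r,D)$, since their entries are bounded in terms of $r$ and $D$. By duality, the same is true of the final parts.

It follows that some initial part and some final part, both of positive weight, are joined by good middle parts of total weight at least
$$
\frac{N}{2B^2}.
$$
For the $2T$ steps of these two parts, choose $f_i$ by Lemma 2.7. For $T<i\le s-T$, choose $f_i$ by Theorem 3.2. Since $g(d_i)\le g(D)$, that theorem applies to every step of every good middle part. Theorem 2.6 now gives $N_K\ge N/(2B^2)$. ∎

Most of the loss in this proof occurs at the two ends of the chain. It can be avoided by placing quadrics there.

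**Theorem 4.7.** *Assume that (1.1) holds, that $2\le d_i\le D$ for all $i$, and that $q\ge1$ of the degrees are equal to $2$. Then*
$$
N_K\ge\left(1-\frac{C(r)\,D^{3r+3}}{\sqrt q}\right)N .
$$

*Proof.* If $q$ is bounded in terms of $r$, the assertion follows by enlarging $C(r)$. Since $M\ge q$, we may therefore assume that $q\ge2$, $M\ge M_0$ and $n+1\ge2k$.

Let $T=\lfloor q/2\rfloor$, and order the equations so that the first $T$ and the last $T$ are quadrics. Choose these by Proposition 3.4 and the others by Theorem 3.2. In Theorem 2.6, every chain for which $a^T,\dots,a^{s-T}$ are $g(D)$-separated then contributes at least its full weight. Proposition 4.5 gives
$$
N_K\ge\big(1-Cg(D)^3T^{-1/2}\big)N .
$$
Finally, $g(D)\le CD^{r+1}$. ∎

Since $\nu+r/2=r(r+2)/2$, Theorem 4.6 and (4.4) give the order of growth explicitly.

**Corollary 4.8.** *For fixed $r$, degrees at most $D$, and sufficiently large $n$,*
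$$
N_K\asymp n^{-r(r+2)/2}\prod_{i=1}^s d_i^{\binom{d_i+r}{r}},
$$
*with implied constants depending only on $r$ and $D$.*

**Example 4.9.** *Planes on intersections of cubics and of quartics.*

A cubic imposes $10$ conditions on a plane, and a quartic imposes $15$. As $u\to\infty$, the maximal numbers of real planes are therefore
$$
N_{\mathbb R}\asymp 3^{30u}u^{-4}\quad\text{for $3u$ cubics in }\mathbb P^{10u+2},
$$
$$
N_{\mathbb R}\asymp 4^{15u}u^{-4}\quad\text{for $u$ quartics in }\mathbb P^{5u+2}.
$$
For $u$ quartics and $q$ quadrics in $\mathbb P^{5u+2q+2}$, all but a proportion $O(q^{-1/2})$ of the planes can be real, uniformly in $u$.

The bounds can also be attained at several places simultaneously.

**Corollary 4.10.** *Let $\Sigma$ be a finite set of places of $\mathbb Q$. For every type satisfying (1.1), there is a smooth complete intersection over $\mathbb Q$, with a finite reduced scheme of $r$-planes, whose number of $\mathbb Q_v$-rational $r$-planes satisfies the bound of Theorem 4.6 for all $v\in\Sigma$. If quadrics occur, it may be chosen to satisfy the bound of Theorem 4.7 as well.*

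*Proof.* For each $v\in\Sigma$, the systems of equations attaining $N_{\mathbb Q_v}$ contain a nonempty $v$-adically open set, by Convention (3). Apply weak approximation to the affine space of coefficients. ∎
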